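# Gieseker stability is slope stability of syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth polarized projective variety of dimension at least two, in any characteristic. We prove that a torsion-free sheaf $E$ is Gieseker stable if and only if the syzygy sheaf of $E(d)$ is slope stable for $d\gg0$, and that all Frobenius pull-backs of this syzygy sheaf are then stable. This settles the higher-rank Ein–Lazarsfeld–Mustopa problem in all dimensions. It also answers their question on strong stability, which we show has a negative answer on curves. Finally, we prove that $M_L$ is $L$-stable for every sufficiently ample line bundle $L$, with explicit bounds.

## 1. Introduction

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field, with an ample divisor $H$. The *syzygy sheaf* of a torsion-free sheaf $E$ is
$$M_E=\ker\big(H^0(E)\otimes\mathcal O_X\to E\big).$$
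"Stable" means slope stable. "Strongly stable" means that all Frobenius pull-backs are stable; in characteristic zero it just means stable. We write $p_E(d)=\chi(E(d))/\operatorname{rk}E$ for the reduced Hilbert polynomial, which defines Gieseker stability.

### Previous results

On a curve of genus $g\ge1$, the bundle $M_E$ is stable if $E$ is stable of slope greater than $2g$ (Ein–Lazarsfeld [EL1] in rank one, Butler [Bu] in general).

Ein, Lazarsfeld and Mustopa [ELM] proved on surfaces that $M_{dH+P}$ is stable for any fixed divisor $P$ and $d\gg0$. They conjectured the same in all dimensions. Rekuski [R1] proved this, for all torsion-free sheaves of rank one, with an effective bound involving the degree and sectional genus of $X$. For Picard rank one there are sharper results of Jiang–Ren [JR] and Sarkar [Sa]. Sarkar also shows that global generation alone does not give stability.

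In higher rank, the basic question is whether $M_{E(d)}$ is stable for stable $E$ and $d\gg0$; see [MR] and [Mi, Question 1.2(ii)]. On surfaces it was treated by Basu–Pal [BP] and Misra–Ray [MR], and by Rekuski [R2] for Gieseker stable sheaves on del Pezzo surfaces. The recent preprint [S] proves that on any surface, $E$ is Gieseker stable if and only if $M_{E(d)}$ is stable for $d\gg0$. For $n\ge3$, the results I know concern special classes, such as Ulrich bundles [Mi, Mo].

Ein, Lazarsfeld and Mustopa also asked whether $M_{dH+P}$ is strongly stable in positive characteristic [ELM, Problem 2.5]. To my knowledge this was open even for surfaces.

### New results

**Theorem A.** *Let $n\ge2$, and let $\mathcal B$ be a bounded family of nonzero torsion-free sheaves on $X$. There is $d_0$ such that for all $d\ge d_0$ and $E\in\mathcal B$ the following are equivalent:*

1. *$E$ is Gieseker stable (resp. semistable);*
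2. *$M_{E(d)}$ is stable (resp. semistable);*
3. *$M_{E(d)}$ is strongly stable (resp. strongly semistable).*

*Moreover, if $(E_j)$ is the Gieseker Harder–Narasimhan filtration of $E$, then $(M_{E_j(d)})$ is the slope Harder–Narasimhan filtration of $M_{E(d)}$.*

Over $\mathbb C$, the Donaldson–Uhlenbeck–Yau theorem then shows that a vector bundle $E$ is Gieseker stable exactly when $M_{E(d)}$ has an irreducible Hermite–Einstein connection for $d\gg0$.

**Corollary B.** *Let $n\ge2$. Every moduli space of Gieseker stable torsion-free sheaves on $X$ with fixed Hilbert polynomial has an injective morphism to a moduli space of slope stable vector bundles on $X$. The bundles in the image are strongly stable.*

The hypothesis $n\ge2$ is essential for strong stability.

**Proposition C.** *In every characteristic $p>0$ there is a smooth projective curve of genus at least $3$ on which $M_L$ fails to be strongly semistable for every line bundle $L$ of sufficiently large degree.*

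For line bundles the method is effective and uniform.

**Theorem D.** *Let $n\ge2$.*

1. *Let $H$ be very ample, and suppose $H^{>0}(X,jH)=0$ for all $j\ge j_0$, where $j_0\ge0$. Then $M_{dH}$ is $H$-stable for all $d\ge 6n(j_0+2n)$.*
2. *There is an ample divisor $A$ such that $M_L$ is $L$-stable whenever $L-A$ is nef.*

In characteristic zero, (1) applies whenever $j_0H-K_X$ is ample. The divisor $A$ is given in §6. Part (2) has the form suggested in [ELM, Problem 2.4]. It would be false with a fixed polarization in place of $L$, by [DHJS].

### Method

We cut a subsheaf of $M_E$ by a hyperplane $Y$ into a subsheaf of $M_{E(-Y)}$ and a subsheaf of $M_{E|_Y}$, keeping track of the rank lost along $Y$ (§2). This gives bounds for subsheaves (§3) and quotients (§4) that do not change under Frobenius pull-back. Near-equality in these bounds forces a subsheaf of maximal slope in $M_{E(d)}$ to come from a family of subsheaves of $E$, parametrized by $X$ and of very small height. The Hodge index theorem then controls its degree (§5).

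We use standard facts on bounded families and stability from [HL, Chapters 1–2].

## 2. Cutting by a hyperplane

In §§2–4 we allow $n=1$. Fix very ample divisors $H_1,\dots,H_{n-1}$; for Theorem A they will all equal $H$. Put
$$\deg F=c_1(F)\cdot H_1\cdots H_{n-1},\qquad D_j=\deg H_j .$$
A *section curve* $C$ is a smooth complete intersection of members of the $|H_j|$, and $g$ denotes its genus. A smooth $Y\in|H_1|$ is polarized by $H_2,\dots,H_{n-1}$.

"General" always refers to the sheaves already chosen. Thus restriction to a general $Y$ or $C$ preserves their degrees, their torsion-freeness and the inclusions between them. The fibre of $F$ at a point $x$ is written $F|_x$.

Let $q=1$, or let $q$ be a power of the positive characteristic. Define $f:X'\to X$ by $\mathcal O_{X'}=\mathcal O_X^{1/q}$. This is the $q$-Frobenius, viewed as a morphism of smooth varieties over the ground field. It is finite and flat, and we use it to identify the points of $X'$ and $X$. A reader interested only in characteristic zero can take $f=\mathrm{id}$.

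For a smooth subvariety $Z\subset X$, the variety $Z'$ is its reduced preimage. For a smooth divisor $Y$ we have $f^*Y=qY'$. For a sheaf $G$ on $X'$ put
$$\deg G=\tfrac1q\,c_1(G)\cdot C',\qquad \delta(G)=-\deg G .$$
Then $\deg f^*F=\deg F$. Subsheaves of trivial bundles have $\delta\ge0$. Considering kernel and image gives the following.

**(2.1)** *If $A$ is a subsheaf of a trivial bundle, $B$ is torsion-free and $A\to B$ is generically surjective, then $\delta(A)\ge\delta(B)$.*

Throughout this section $E$ is a torsion-free sheaf on $X$.

**Lemma 2.1.** *Let $n=1$. Every $G\subset f^*M_E$ satisfies $\operatorname{rk}G\le\delta(G)$. If $L$ is a line bundle of degree $\ell>2g$, then $M_L$ is semistable.*

*Proof.* Let $s=\operatorname{rk}G$. Choose general points $y_1,\dots,y_s$ and general linear forms on the fibres $E|_{y_j}$. Evaluating sections of $E$ gives an injection $G\to\mathcal O_{X'}^{\oplus s}$. Its $j$-th component lies in $\mathcal O(-f^*y_j)$, so $\delta(G)\ge s$.

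The second assertion is classical [EL1]. For $q=1$ and $E=L$, the determinant of the map above is a section of $\det G^*$ vanishing at $s$ general points. So $h^0(\det G^*)\ge s+1$. Clifford's theorem and Riemann–Roch give $\delta(G)\ge\min(2s,s+g)\ge s\ell/(\ell-g)$, since $s\le\ell-g$. ∎

For $W\subset H^0(E)\otimes\mathcal O_{X'}$, let $\rho(W)$ be the rank of $W|_x\to E|_y$ at a general pair $(x,y)$. Let $\rho_0(W)$ be the generic rank of the evaluation map $W\to f^*E$.

**Lemma 2.2.** $\delta(W)\ge\rho(W)-\rho_0(W)$.

*Proof.* Write $\rho,\rho_0$ for the two ranks, and assume $\rho>\rho_0$. Two general points lie on a general section curve, so we may assume $n=1$. Fix a general point $y$ and trivialize $E$ near $y$.

The maps $W\to E|_y\otimes\mathcal O_{X'}$ and $W\to f^*E$ agree modulo the ideal of $f^*y$. The second vanishes on a subbundle of corank $\rho_0$. Hence the $\rho\times\rho$ minors of the first vanish on $(\rho-\rho_0)f^*y$. Its image therefore has $\delta\ge\rho-\rho_0$, and (2.1) applies. ∎

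Now let $n\ge2$ and $G\subset f^*M_E$, and let $Y\in|H_1|$ be general. Put $\bar V=H^0(E|_Y)$. Restriction of sections gives a map
$$\phi:G\to\bar V\otimes\mathcal O_{X'} .$$
Let $G_-=\ker\phi\subset f^*M_{E(-Y)}$, and let $W\subset\bar V\otimes\mathcal O_{X'}$ be the saturation of $\phi(G)$. Then
$$\operatorname{rk}G=\operatorname{rk}G_-+\operatorname{rk}W .$$
Since $W$ is saturated, $W|_{Y'}$ is a subsheaf of $\bar V\otimes\mathcal O_{Y'}$ with the same rank and degree as $W$.

**Lemma 2.3 (cutting lemma).** *There is a subsheaf $P\subset W|_{Y'}\cap f^*M_{E|_Y}$ such that, with $m=\operatorname{rk}W-\operatorname{rk}P$,*
$$\delta(G)\ge\delta(G_-)+\delta(W)+mD_1,\qquad \delta(P)\le\delta(G).$$
*If $m=0$, then $W|_{Y'}\subset f^*M_{E|_Y}$.*

*Proof.* For $j\ge0$ put
$$G_j=\phi^{-1}\big(\bar V\otimes\mathcal O(-jY')\big),\qquad P_j=(G_j/G_{j+1})(jY')\subset W|_{Y'} .$$
For $j\ge1$ we have $G_j\cap G(-Y')=G_{j-1}(-Y')$, and hence $P_{j-1}\subset P_j$. Set $P_{-1}=0$ and $P=P_{q-1}$.

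Let $R$ be the local ring of $X'$ at the generic point of $Y'$, with uniformizer $\tau$. Choose a basis $(w_l)$ of $W_R$ and exponents $e_l\ge0$ such that $(\tau^{e_l}w_l)$ is a basis of $\phi(G)_R$. Then $P$ is generically spanned by the $w_l$ with $e_l<q$. So $m=\#\{l:e_l\ge q\}$.

Evaluation maps $\bar V\otimes R$ to the free $R/\tau^q$-module $(f^*E)_R/\tau^q$, and it kills $\phi(G)_R$. If $e_l<q$, the image of $w_l$ is therefore divisible by $\tau$. Since $f^*M_{E|_Y}$ is saturated in $\bar V\otimes\mathcal O_{Y'}$, it contains $P$. For the same reason it contains $W|_{Y'}$ when $m=0$.

As $\deg\mathcal O(Y')=D_1/q$, we get
$$\delta(G)-\delta(G_-)=\delta(\phi(G))\ge\delta(W)+\frac{D_1}{q}\sum_l e_l\ge\delta(W)+mD_1 .$$

Finally, the images of $G_0\supset\dots\supset G_q$ filter $G|_{Y'}$. The successive quotients are $(P_j/P_{j-1})(-jY')$ for $0\le j<q$. The image of $G_q$ has degree at most $0$, because $G|_{Y'}$ is a subsheaf of a trivial bundle. Hence
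$$\deg G\le\sum_{j<q}\deg(P_j/P_{j-1})=\deg P. \qquad ∎$$

## 3. Bounds for subsheaves

Define
$$\lambda_n(x)=\frac1x\left(\binom{x+n}{n}-1\right)=\sum_{j=1}^n\frac1j\binom{x+j-1}{j-1}.$$
This polynomial has positive coefficients and leading term $x^{n-1}/n!$. It satisfies $\lambda_1=1$, $\lambda_n(1)=n$ and
$$x\lambda_n(x)=(x-1)\lambda_n(x-1)+x\lambda_{n-1}(x)+1. \tag{3.1}$$

For $q=1$, bounds like the next one underlie [Co] and [R1].

**Proposition 3.1.** *Suppose $D\ge1$ and $D\le D_j$ for all $j$. For every torsion-free $E$ and every $G\subset f^*M_E$,*
$$\operatorname{rk}G\le\Phi_n(\delta(G)),\qquad\text{where }\ \Phi_n(\delta)=\delta\,\lambda_n(\delta/D).$$
*In particular, $h^0(L)-1\le\Phi_n(\deg L)$ for every effective line bundle $L$.*

*Proof.* On $[0,\infty)$ the function $\Phi_n$ is superadditive, has derivative at least $1$, and dominates $\Phi_{n-1}$. Use induction on $n$, starting from Lemma 2.1, and then on $h^0(E)$. The case $h^0(E)=0$ is trivial. Otherwise $h^0(E(-Y))<h^0(E)$, and we apply Lemma 2.3. Write $\delta=\delta(G)$.

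If $m=0$, then $\operatorname{rk}G\le\Phi_n(\delta(G_-))+\Phi_{n-1}(\delta(W))\le\Phi_n(\delta)$. If $m\ge1$, then
$$\operatorname{rk}G\le\Phi_n(\delta-mD)+\Phi_{n-1}(\delta)+m\le\Phi_n(\delta-D)+\Phi_{n-1}(\delta)+D=\Phi_n(\delta),$$
by (3.1). For the last assertion take $G=f^*M_L$, which has $\delta\le\deg L$. ∎

For the rest of this section let all $H_j=H$ and $D=H^n$. Let $E\subset\mathcal O_X^{\oplus N}$, $d\ge0$ and $G\subset f^*M_{E(d)}$. Define the *defect*
$$\Delta_d(G)=\lambda_n(d)\,\delta(G)-\operatorname{rk}G .$$
When $n\ge2$ and $d\ge1$, apply Lemma 2.3 to $G$ and set
$$w=\operatorname{rk}W,\qquad b=\delta(W),\qquad\kappa=\lambda_{n-1}(d),\qquad\theta=\frac{\lambda_n(d-1)-1}{d\kappa},$$
$$\alpha=\kappa\,\delta(G)+m-w,\qquad \beta=\kappa\,(b+mdD)+m-w .$$
By (3.1), $\lambda_n(d)-\lambda_n(d-1)=(1-\theta)\kappa$. Thus $0\le\theta\le1$. Also $\theta\to1/n$ as $d\to\infty$.

**Proposition 3.2.** *We have $\Delta_d(G)\ge0$. If $n\ge2$ and $d\ge1$, then $\alpha,\beta\ge0$ and*
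$$\Delta_d(G)-\Delta_{d-1}(G_-)\ \ge\ (1-\theta)\alpha+\theta\beta+\big(\lambda_n(d-1)-\theta\kappa\big)b\ \ge\ 0. \tag{3.2}$$

*Proof.* Use induction on $n$ and $d$. The case $n=1$ is Lemma 2.1, and $M_{E(d)}=0$ for $d=0$.

By induction on $n$, we have $w-m=\operatorname{rk}P\le\kappa\,\delta(P)\le\kappa\,\delta(G)$. So $\alpha\ge0$.

The evaluation map $W|_{Y'}\to f^*\mathcal O_Y(d)^{\oplus N}$ kills $P$. Its image thus has rank at most $m$ and degree at most $mdD$. Its kernel lies in $f^*M_{E(d)|_Y}$, has rank at least $w-m$, and has $\delta\le b+mdD$. By induction on $n$ again, $\beta\ge0$.

Lemma 2.3 gives
$$\Delta_d(G)-\Delta_{d-1}(G_-)\ge(1-\theta)\kappa\,\delta(G)+\lambda_n(d-1)(b+mD)-w .$$
Since $\lambda_n(d-1)=1+\theta d\kappa$, the right side equals the middle expression in (3.2) plus $m(D-1)$. The same identity shows that the coefficient of $b$ in (3.2) is positive. This proves (3.2), and $\Delta_d(G)\ge0$ follows by induction on $d$. ∎

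## 4. Bounds for quotients

Order the divisors so that $D_1\le\dots\le D_{n-1}$, and fix an upper bound $D^+$ for the $D_j$. For a line bundle $L$ and $\mathbf i\in\mathbb Z_{\ge0}^{n-1}$, write $L_{\mathbf i}=L-\sum i_jH_j$ and $|\mathbf i|=\sum i_j$. The number of $\mathbf i$ with $|\mathbf i|\le u$ is
$$B_n(u)=\binom{u+n-1}{n-1}.$$

Let $u\ge0$ be an integer, let $e\ge0$, and let $0<\gamma\le1$ satisfy $\gamma D_j\ge1$ for all $j$. Consider three conditions.

- **(Q1)** $H^{>0}(X,L_{\mathbf i})=0$ for $|\mathbf i|\le u+n-1$.
- **(Q2)** For every section curve $C$ and $|\mathbf i|\le u$, the bundle $L_{\mathbf i}|_C$ is globally generated, and all nonzero torsion-free quotients of $f^*M_{L_{\mathbf i}|_C}$ have slope at least $-1/\gamma$.
- **(Q3)** $\deg L+1-g\ge e+(u+n-1)D^+$.

For $n\ge2$, each condition passes from $(X,L,u)$ to $(Y,L|_Y,u)$, and to $(X,L-H_1,u-1)$ if $u\ge1$. Under (Q1) we have $h^0(L)=h^0(L-H_1)+h^0(L|_Y)$. Iterating this and applying Riemann–Roch on $C$, we obtain from (Q1) alone
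$$h^0(L)\ge\sum_{|\mathbf i|\le u}h^0(L_{\mathbf i}|_C)\ge(\deg L+1-g-uD^+)\,B_n(u)+D^+B_{n+1}(u-1). \tag{4.1}$$

For $G\subset f^*M_L$ put
$$t(G)=h^0(L)-1-\operatorname{rk}G,\qquad \epsilon(G)=\deg L-\delta(G).$$
If $L$ is globally generated, then $f^*M_L/G$ has rank $t(G)$ and degree $-\epsilon(G)$.

**Proposition 4.1.** *Assume (Q1)–(Q3). Let $G\subset f^*M_L$, $\epsilon=\epsilon(G)$ and $\epsilon^*=\min(\epsilon,e)$. Then*
$$t(G)\ \ge\ \gamma\epsilon+\gamma\,(B_n(u)-1)\,\epsilon^*\ \ge\ \gamma B_n(u)\,\epsilon^* .$$

*Proof.* Use induction on $n$ and $u$. For $n=1$ this follows from (Q2). Let $n\ge2$.

If $u=0$, let $P_0$ be the image of $G|_{Y'}$ in $f^*M_{L|_Y}$. It has rank at least $\operatorname{rk}G-h^0(L-H_1)$, so $t(P_0)\le t(G)$. Also $\epsilon(P_0)\ge\epsilon$ by (2.1). Induction on $n$ gives $t(G)\ge\gamma\epsilon$.

If $u\ge1$, apply Lemma 2.3 and put $a=\delta(G)-\delta(G_-)\ge\delta(W)+mD_1$. Then
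$$t(G)=t(G_-)+h^0(L|_Y)-\operatorname{rk}W,\qquad\epsilon(G_-)=\epsilon+a-D_1 .$$

*Case 1: $a\ge D_1$.* Here $\epsilon(G_-)\ge\epsilon$ and $\gamma(a-D_1)\ge m-1$. Also $\epsilon(P)\ge\epsilon$. By induction,
$$t(G_-)\ge\gamma\epsilon+(m-1)+\gamma(B_n(u-1)-1)\epsilon^*,$$
$$h^0(L|_Y)-\operatorname{rk}W=t(P)+1-m\ge\gamma B_{n-1}(u)\epsilon^*+1-m .$$
Add these and use $B_n(u)=B_n(u-1)+B_{n-1}(u)$.

*Case 2: $a<D_1$.* Here $m=0$ and $\delta(W)<D_1$. Proposition 3.1 on $Y$, with $D=D_1$, gives $\operatorname{rk}W\le(n-1)D_1$. By (Q3) and (4.1) on $Y$,
$$h^0(L|_Y)-\operatorname{rk}W\ge e\,B_{n-1}(u)+D^+B_n(u-1).$$
Since $\epsilon(G_-)\ge\epsilon-D_1$, induction gives
$$t(G_-)\ge\gamma\epsilon+\gamma(B_n(u-1)-1)\epsilon^*-D_1B_n(u-1).$$
Add these and use $e\ge\gamma\epsilon^*$. ∎

For the rest of this section let all $H_j=H$ and $D=H^n$. By Proposition C, we cannot verify (Q2) through strong semistability on curves. The following weaker statement suffices. Its proof uses Serre vanishing on a product of curves, in the manner of [EL2].

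**Lemma 4.2.** *For $d\gg0$, independently of $q$ and of the section curve $C$, every nonzero torsion-free quotient $Q$ of $f^*M_{\mathcal O_C(d)}$ has slope at least $-3/2$.*

*Proof.* Put $M=M_{\mathcal O_C(d)}$ and $\nu=4g+1$. Choose $x\in C$ and let $A=\mathcal O_C((\nu+2g)x)$. On $C\times C^\nu$, let $\Sigma$ be the sum of the diagonals $\{y_0=y_j\}$ for $1\le j\le\nu$, and put
$$\mathcal L=\big(A(-x)\boxtimes\mathcal O_C(d)^{\boxtimes\nu}\big)(-\Sigma).$$
The direct image of $\mathcal L$ on the first factor is $M^{\otimes\nu}\otimes A(-x)$. So $H^1(M^{\otimes\nu}\otimes A(-x))$ injects into $H^1(\mathcal L)$.

On the fibres of the projection to $C^\nu$, the bundle $\mathcal L$ has degree $2g-1$. Hence $H^1(\mathcal L)=H^1(C^\nu,\mathcal G\otimes\mathcal O_C(d)^{\boxtimes\nu})$ for a vector bundle $\mathcal G$ independent of $d$. This group vanishes for $d\gg0$. The bound is uniform, since the pairs $(C,x)$ form a family of finite type.

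Thus $M^{\otimes\nu}\otimes A$ is generated by global sections at $x$, and so is $Q^{\otimes\nu}\otimes f^*A$. Therefore $\nu\mu(Q)+\nu+2g\ge0$. ∎

The slope of $M_{\mathcal O(d)}$ is asymptotic to $-n!/d^{n-1}$. Subsheaves and quotients of small rank stay away from this value by a fixed factor.

**Corollary 4.3 (gap).** *Let $n\ge2$ and $D\ge2$. There is $\sigma\in(0,1/n!)$ such that for $d\gg0$, independently of $q$:*

- *(a) every nonzero subsheaf of $f^*M_{\mathcal O(d)}$ of rank at most $\sigma d^n$ has slope at most $-2\,n!/d^{n-1}$;*
- *(b) every nonzero torsion-free quotient of $f^*M_{\mathcal O(d)}$ of rank at most $\sigma d^n$ has slope at least $-\frac45\,n!/d^{n-1}$.*

*Proof.* (a) If a subsheaf $G$ has larger slope, Proposition 3.1 gives
$$\lambda_n(\delta(G)/D)\ge\operatorname{rk}G/\delta(G)>d^{n-1}/(2\,n!).$$
So $\delta(G)/d$, and hence $\operatorname{rk}G/d^n$, is bounded below by a positive constant.

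(b) Choose $\xi\in(0,1)$ with $\frac23n(1-\xi)^{n-1}\ge\frac54$. Take $L=\mathcal O(d)$, $\gamma=2/3$, $u=\lfloor(1-\xi)d\rfloor$ and $e=\xi d$. For $d\gg0$, conditions (Q1)–(Q3) hold by Serre vanishing, Lemma 4.2 and $D\ge2$, respectively. A quotient of rank $t$ and degree $-\epsilon<0$ therefore satisfies
$$t\ge\frac54\cdot\frac{d^{n-1}}{n!}\min(\epsilon,\xi d).$$
If $t\le\sigma d^n$ with $\sigma<\xi/n!$, the minimum must be $\epsilon$. ∎

## 5. Proof of Theorem A

Replace $H$ by a multiple, and $\mathcal B$ by the union of finitely many twists of it. We may then assume that $H$ is very ample and $D=H^n\ge2$. After a further twist, $E^*$ is globally generated for all $E\in\mathcal B$. So $E\subset\mathcal O_X^{\oplus N}$, and this is a subbundle wherever $E$ is locally free.

For a torsion-free sheaf $F$ and $d\gg0$, put
$$\Lambda_F(d)=-\frac1{\mu(M_{F(d)})}=\frac{p_F(d)-1}{dD+\mu(F)} .$$
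Riemann–Roch gives, uniformly in bounded families,
$$\frac{\Lambda_F(d)}{\Lambda_E(d)}=1+\frac{(n-1)(\mu(F)-\mu(E))}{dD}+O(d^{-2}). \tag{5.1}$$
Consequently, for $d\gg0$,
$$\Lambda_F(d)-\Lambda_E(d)\ \text{ and }\ p_F(d)-p_E(d)\ \text{ have the same sign.} \tag{5.2}$$
This follows from (5.1) when the slopes differ, and from the definition when they agree.

**Theorem 5.1.** *Suppose the members of $\mathcal B$ are Gieseker semistable. The following holds for $d\gg0$, independently of $q$ and of $E\in\mathcal B$.*

*The sheaf $f^*M_{E(d)}$ is semistable. If $G$ is a nonzero saturated subsheaf of the same slope, there is a saturated $F\subset E$ with $p_F=p_E$ and $\operatorname{rk}G=\operatorname{rk}M_{F(d)}$. If $q=1$, we can choose $F$ so that $G=M_{F(d)}$.*

*Proof.* Write $M=M_{E(d)}$. Let $G\subset f^*M$ be any nonzero saturated subsheaf of maximal slope. Then $G$ is semistable, and all nonzero subsheaves of $f^*M/G$ have slope at most $\mu(G)$. All implied constants below depend only on $X$, $H$ and $\mathcal B$.

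**Step 1: a cut where the bounds are nearly sharp.**

Put $\Lambda=\operatorname{rk}G/\delta(G)$. By maximality and Proposition 3.2, $\Lambda_E(d)\le\Lambda\le\lambda_n(d)$. Since $\operatorname{rk}G=O(d^n)$, this gives
$$\Lambda=\frac{d^{n-1}}{n!}+O(d^{n-2}),\qquad\delta(G)=O(d),\qquad\Delta_d(G)=O(d^{n-1}).$$
Proposition 3.1 gives $\lambda_n(\delta(G)/D)\ge\Lambda$. So $\delta(G)\ge dD-O(1)$, and $\operatorname{rk}G\ge Dd^n/n!-O(d^{n-1})$.

Let $\sigma$ be as in Corollary 4.3, and let $r$ bound the ranks in $\mathcal B$. Fix $\eta\in(0,1/2)$ with
$$rD\,\big(1-(1-\eta)^n\big)/n!<\sigma/3 .$$
Cut repeatedly by general hyperplanes, setting $G^{(d)}=G$ and $G^{(j-1)}=(G^{(j)})_-$. Thus $G^{(j)}\subset f^*M_{E(j)}$, and $G^{(j)}$ is also a subsheaf of $G$.

By Proposition 3.2, the defects $\Delta_j(G^{(j)})$ are nonnegative and nondecreasing in $j$. So there is an integer $i\in[(1-\eta)d,\,d]$ with
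$$\Delta_i(G^{(i)})-\Delta_{i-1}(G^{(i-1)})=O(d^{n-2}).$$
By the choice of $\eta$,
$$\operatorname{rk}G-\operatorname{rk}G^{(i)}\le h^0(E(d))-h^0(E(i))\le\sigma d^n/2. \tag{5.3}$$
In particular $G^{(i)}\ne0$.

From now on $Y,W,P,m,w,b,\kappa,\alpha,\beta$ refer to the cut of $G^{(i)}$. In (3.2), $\theta$ tends to $1/n$ and the coefficient of $b$ is asymptotic to $i^{n-1}/n!$. Hence $\alpha,\beta=O(d^{n-2})$ and $b=O(1/d)$.

Since $\alpha-\beta=\kappa(\delta(G^{(i)})-b-miD)$, we get $\delta(G^{(i)})=miD+O(1)$. As $\delta(G^{(i)})\le\delta(G)$, it follows that $m=O(1)$. The definitions of $\alpha$ and of the defect now give
$$w=\frac{mD\,i^{n-1}}{(n-1)!}+O(d^{n-2}),\qquad \operatorname{rk}G^{(i)}=\frac{mD\,i^n}{n!}+O(d^{n-1}). \tag{5.4}$$

**Step 2: a bounded family of subsheaves of $E$.**

On $X'\times X$, let $\mathcal F\subset\mathrm{pr}_2^*E$ be the saturation of the image of $G^{(i)}\boxtimes\mathcal O_X(-i)$. Its rank is $\rho=\rho(G^{(i)})\ge1$. For general $x$, the restriction $F_x=\mathcal F|_{\{x\}\times X}$ is a saturated subsheaf of $E$ of rank $\rho$, and $G^{(i)}|_x\subset H^0(F_x(i))$.

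We claim that $\rho=m$. A general pair of points on a general $Y$ is a general pair of points of $X$, so $\rho(W|_{Y'})\ge\rho$. Evaluation kills $P$, so $\rho_0(W|_{Y'})\le m$. Lemma 2.2 gives $\rho-m\le b<1$. Conversely, $F_x$ embeds in $\mathcal O_X^{\oplus\rho}$, so $\operatorname{rk}G^{(i)}\le\rho\,h^0(\mathcal O_X(i))$. By (5.4), $m\le\rho$.

The embedding in $\mathcal O_X^{\oplus\rho}$ filters $F_x$ with rank one quotients. Their reflexive hulls are line bundles $A_1,\dots,A_\rho\subset\mathcal O_X$. By (5.4), each satisfies
$$h^0(A_j(i))\ge Di^n/n!-O(d^{n-1}).$$
Proposition 3.1 then gives $\deg A_j\ge-O(1)$. Hence $z:=-\deg F_x$ is nonnegative and bounded.

Grothendieck's lemma [HL, Lemma 1.7.9] says that saturated subsheaves of members of a bounded family, with degree bounded below, form a bounded family. So all the $F_x$ lie in one bounded family, independent of $d$ and $q$.

Fix $c\ge0$ such that $E$ and all members $F$ of this family are $c$-regular. By boundedness, for $d\gg0$ the maps
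$$H^0(F(c))\otimes H^0(\mathfrak m_y(d-c))\to H^0(\mathfrak m_yF(d)),\qquad H^0(F(d))\to H^0(F(d)|_C) \tag{5.5}$$
are surjective for all such $F$, all points $y$ and all section curves $C$.

Put $\mathcal V_j=\mathrm{pr}_{1*}\mathcal F(j)$, where twists are on the second factor. This is a saturated subsheaf of $H^0(E(j))\otimes\mathcal O_{X'}$, with fibre $H^0(F_x(j))$ at a general $x$.

**Step 3: the family has small height.** We show that
$$\delta(\mathcal V_c)=O(d^{-n}). \tag{5.6}$$

For $y$ in a dense open set $U\subset X$, the restriction $\mathcal F^y=\mathcal F|_{X'\times\{y\}}$ is a saturated subsheaf of rank $\rho$ in $E|_y\otimes\mathcal O_{X'}$, and $h=\delta(\mathcal F^y)$ is independent of $y$. The set $U$ depends only on $G^{(i)}$, so $Y$ meets it.

Let $\nu=h^0(\mathcal O_Y(i))$. Choose $y_1,\dots,y_\nu\in Y\cap U$ such that no nonzero section of $\mathcal O_Y(i)$ vanishes at all of them. Since $E|_Y\subset\mathcal O_Y^{\oplus N}$, evaluation embeds $W$ in $\bigoplus_j\mathcal F^{y_j}$. Thus $W$ has a filtration with quotients $W_j\subset\mathcal F^{y_j}$.

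By (5.4), their ranks add up to $\rho\nu-O(d^{n-2})$. So all but $O(d^{n-2})$ of them have rank $\rho$, and these have $\delta(W_j)\ge h$. The others have $\delta(W_j)\ge0$. Therefore $b\ge\nu h/2$ for large $d$, and $h=O(d^{-n})$.

For $y\in U$, the preimage of $\mathcal F^y$ in $H^0(E(c))\otimes\mathcal O_{X'}$ is saturated and has $\delta=h$. The intersection of all these preimages is $\mathcal V_c$. For reasons of rank, at most $h^0(E(c))$ of them are needed. For subsheaves $A,B$ of a trivial bundle,
$$\delta(A\cap B)=\delta(A)+\delta(B)-\delta(A+B)\le\delta(A)+\delta(B).$$
So $\delta(\mathcal V_c)\le h^0(E(c))\,h$, which proves (5.6).

Since $\rho(\mathcal V_c)=\rho$, Lemma 2.2 and (5.6) show that $F_x\to E|_x$ has rank $\rho$ for general $x$. In other words, *$F_x$ is a subbundle of $E$ near the point $x$ itself.*

**Step 4: identification of $G$.**

Let $G^+=\mathcal V_d\cap f^*M$. By Step 3, its fibre at a general $x$ is $H^0(\mathfrak m_xF_x(d))$. We show that $G=G^+$. Both sheaves contain $G^{(i)}$. By (5.4) and the choice of $\eta$,
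$$\operatorname{rk}G^+-\operatorname{rk}G^{(i)}\le\rho\,h^0(\mathcal O_X(d))-\operatorname{rk}G^{(i)}\le\sigma d^n/2. \tag{5.7}$$

Let $\mathcal A=\det\mathcal V_c$. By (5.6), $\deg\mathcal A=O(d^{-n})$. The Plücker map sends $\mathcal A$ to an exterior power of $H^0(E(c))\otimes\mathcal O_{X'}$. Contracting with constant covectors gives maps $s:\mathcal A\to\mathcal V_c$ whose images generate $\mathcal V_c$ generically.

*First, $G^+\subset G$.* Multiplication by such an $s$ gives a map
$$\mathcal A\otimes f^*M_{\mathcal O(d-c)}\to G^+ .$$
Let $Q$ be its image in the torsion-free sheaf $f^*M/G$. By (5.7), $\operatorname{rk}Q\le\sigma(d-c)^n$. If $Q\ne0$, then $Q\otimes\mathcal A^{-1}$ is a quotient of $f^*M_{\mathcal O(d-c)}$ of slope at most
$$\mu(G)+O(d^{-n})=-(1+o(1))\,n!/d^{n-1}.$$
This contradicts Corollary 4.3(b). So all these maps land in $G$. By (5.5), their images generate $G^+$ generically. As $G$ is saturated, $G^+\subset G$.

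*Second, $G\subset G^+$.* Suppose not. Choose $s_1,\dots,s_\rho:\mathcal A\to\mathcal V_c$ that generate $\mathcal F(c)$ at the generic point of $X'\times X$. Regard sections of twists of $E$ as $N$-tuples. The map $v\mapsto s_1\wedge\dots\wedge s_\rho\wedge v$ is nonzero on $G$ and zero on $G^+$. One of its coordinates is then a nonzero map
$$\mathcal A^{\otimes\rho}\otimes G\to f^*M_{\mathcal O(d+\rho c)} .$$
By (5.3), its image has rank at most $\sigma d^n/2$. Since $G$ is semistable, the image has slope at least
$$\mu(G)-O(d^{-n})=-(1+o(1))\,n!/d^{n-1}.$$
This contradicts Corollary 4.3(a).

Thus $G=G^+$. In particular,
$$\operatorname{rk}G=h^0(F_x(d))-\rho=\operatorname{rk}M_{F_x(d)} . \tag{5.8}$$

**Step 5: the degree of $G$.** We show that
$$\delta(G)\ge\deg F_x(d)-O(d^{-n/2}),\quad\text{with no error term if }\mu(F_x)=\mu(E). \tag{5.9}$$

Let $C$ be a general section curve. On the smooth surface $C'\times C$, let $\mathcal F_C$ be the saturation of the image of $\mathcal F$ in $\mathrm{pr}_2^*(E|_C)$. It is locally free. The quotient is torsion-free, and hence flat over both factors.

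For general $x$, the sheaf $E/F_x$ is locally free at $x$ and outside codimension two. So it is locally free along a general section curve through $x$. Therefore $\mathcal F_C$ restricts to $F_x|_C$ on $\{x\}\times C$ for general $x\in C'$.

For every $x\in C'$, the restriction of $\mathcal F_C$ to $\{x\}\times C$ is a subsheaf of $\mathcal O_C^{\oplus N}$ of degree $-z$. Its quotients thus have degree at least $-z$. For $d\gg0$, its twist by $\mathcal O(d)$ is therefore globally generated and has no $H^1$. So $\mathcal U=\mathrm{pr}_{1*}\mathcal F_C(d)$ is a subbundle of a trivial bundle, and it generates $\mathcal F_C(d)$.

Let $\Gamma\cong C'$ be the graph of $f$. Put $R_1=\{x\}\times C$ and $R_2=C'\times\{y\}$. Let $Z=-c_1(\mathcal F_C)$, and define $h'$ by $Z\cdot R_2=qh'$. Note that $Z\cdot R_1=z$. Both $\mathcal U$ and $\mathcal V_c|_{C'}$ map generically onto $\mathcal F_C|_{R_2}$. By (2.1) and (5.6),
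$$0\le h'\le\delta(\mathcal U),\qquad h'=O(d^{-n}).$$

Let $K$ be the kernel of the surjection $\mathcal U\to\mathcal F_C(d)|_\Gamma$. By Step 4 and (5.5), restriction of sections gives a generically surjective map $G|_{C'}\to K$. Hence
$$\delta(G)\ge\delta(K)\ge h'+\rho dD-\tfrac1q\,Z\cdot\Gamma .$$

The classes $Z_0=Z-qh'R_1-zR_2$ and $\Gamma_0=\Gamma-qR_1-R_2$ are orthogonal to $R_1$ and $R_2$. We have $Z\cdot\Gamma=Z_0\cdot\Gamma_0+qh'+qz$. So
$$\delta(G)\ge\deg F_x(d)-\tfrac1q\,Z_0\cdot\Gamma_0 .$$

Since $E|_C$ is a subbundle of $\mathcal O_C^{\oplus N}$, the sheaf $\mathcal F_C$ is a subbundle of a trivial bundle outside finitely many points. Thus $|Z|$ has finite base locus, and $Z^2\ge0$. Also $\Gamma^2=q(2-2g)$. It follows that $-Z_0^2\le2qh'z$ and $-\Gamma_0^2=2gq$. The Hodge index theorem gives
$$\tfrac1q\,|Z_0\cdot\Gamma_0|\le2\sqrt{gzh'}=O(d^{-n/2}).$$

Suppose now that $\mu(F_x)=\mu(E)$. Then $F_x$ occurs in a slope Jordan–Hölder filtration of $E$. The factors of such a filtration are unique up to order and reflexive hull [HL, §1.6]. So $\det F_x$ takes only finitely many values, and the map $C'\to\operatorname{Pic}C$ defined by $\det\mathcal F_C$ is constant. By the see-saw principle, $Z$ is a sum of pull-backs from the two factors. Hence $Z_0$ is numerically trivial. This proves (5.9).

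**Step 6: conclusion.**

Take $F=F_x$ for general $x$. As $E$ is Gieseker semistable, $\mu(F)\le\mu(E)$.

If $\mu(F)<\mu(E)$, the difference is at least $1/r^2$. Then (5.8), (5.9) and (5.1) give
$$\Lambda\le(1+o(1/d))\,\Lambda_F(d)<\Lambda_E(d),$$
a contradiction. So $\mu(F)=\mu(E)$. Now (5.8), (5.9) and (5.2) give
$$\Lambda\le\Lambda_F(d)\le\Lambda_E(d)\le\Lambda .$$
Thus $f^*M$ is semistable and $p_F(d)=p_E(d)$. Only finitely many Hilbert polynomials occur, so $p_F=p_E$ for $d\gg0$.

If $q=1$, then $\delta(\mathcal V_c)$ is an integer, so it is zero by (5.6). The Plücker coordinates of $\mathcal V_c$ are then constant. Hence $F_x=F$ is independent of $x$, and $G=G^+=M_{F(d)}$. ∎

**Proof of Theorem A.** The Harder–Narasimhan factors of the members of $\mathcal B$ form a bounded family. For $d\gg0$, the functor $E\mapsto M_{E(d)}$ preserves short exact sequences whose terms lie in a given bounded family.

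By Theorem 5.1 and (5.2), the filtration $(M_{E_j(d)})$ therefore has strongly semistable factors of strictly decreasing slopes. This proves the last assertion and the equivalences for semistability.

If $E$ is Gieseker stable, then $F=E$ in Theorem 5.1. So every $f^*M_{E(d)}$ is stable. If $E$ is Gieseker semistable but not stable, it has a nonzero saturated subsheaf $F$ of smaller rank with $p_F=p_E$. Such $F$ form a bounded family, and $M_{F(d)}$ is a subsheaf of $M_{E(d)}$ of smaller rank and the same slope. So $M_{E(d)}$ is not stable. ∎

**Proof of Corollary B.** For $d\gg0$, the construction $E\mapsto M_{E(d)}$ takes flat families to flat families and commutes with base change. By Theorem A it defines a morphism of moduli spaces of stable sheaves.

Suppose $M_{E(d)}\cong M_{E'(d)}$. By Theorem 5.1 applied to $E\oplus E'$, the graph of an isomorphism equals $M_{F(d)}$ for some $F\subset E\oplus E'$ with $p_F=p_E$. Comparing ranks gives $\operatorname{rk}F=\operatorname{rk}E$. The sheaf $F$ is Gieseker semistable, and its projections to the stable sheaves $E$ and $E'$ are nonzero. So they are surjective, and hence isomorphisms. The morphism is therefore injective.

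Stable sheaves are Gieseker stable, so we can iterate the construction. A torsion-free sheaf has local projective dimension at most $n-1$. After $n-1$ steps we obtain vector bundles. ∎

## 6. Effective results

Here $q=1$, and $H_1,\dots,H_{n-1}$ are arbitrary very ample divisors.

**Theorem 6.1.** *Let $n\ge2$, and let $k\ge0$ and $d\ge6n(k+n)$ be integers. Let $L$ be a line bundle such that*

- *$\deg L\le dD_j$ for all $j$;*
- *$H^{>0}(X,L_{\mathbf i})=0$ for $|\mathbf i|\le d-k+n$.*

*Then $L$ is globally generated, and $M_L$ is stable with respect to the class $H_1\cdots H_{n-1}$.*

*Proof.* The bundle $L$ is $0$-regular with respect to $H_1$, so it is globally generated. Order the divisors so that $D=D_1\le\dots\le D_{n-1}=D^+$. Put $\ell=\deg L$ and $v=d-k$.

On a section curve, $H^1(L_{\mathbf i}|_C)=0$ for $|\mathbf i|\le v+1$. Riemann–Roch gives
$$\ell+1-g\ge(v+1)D^+,\qquad\text{and hence}\qquad g\le kD. \tag{6.1}$$
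By (4.1) with $u=v+1$, we have $h^0(L)\ge D\binom{v+n}{n}$. Put $\Lambda=(h^0(L)-1)/\ell$. Together with Proposition 3.1, this yields
$$\frac vd\,\lambda_n(v)\le\Lambda\le\lambda_n(d).$$

Suppose $G\subset M_L$ violates stability. Then $\operatorname{rk}G\ge\Lambda\,\delta(G)$ and $0<t(G)\le\Lambda\,\epsilon(G)$. Put $x=\delta(G)/D$. Proposition 3.1 gives $\lambda_n(x)\ge(v/d)\lambda_n(v)$.

The polynomial $\lambda_n(x)$ is $(x+3)/2$ plus $(x+1)$ times a polynomial with nonnegative coefficients. So $\lambda_n(x)/(x+3)$ is nondecreasing for $x\ge0$. Thus either $x\ge v$, or $x+3\ge v(v+3)/d\ge d-2k$. In both cases
$$\epsilon(G)\le(d-x)D\le(2k+3)D=:e .$$

Apply Proposition 4.1 with this $e$ and with $u=v-(2k+n+1)$. Condition (Q1) holds by hypothesis, and (Q3) by (6.1). For $|\mathbf i|\le u$, (6.1) gives $\deg L_{\mathbf i}|_C>3g$. So Lemma 2.1 gives (Q2) with $\gamma=2/3$. If $D=1$, then $g=0$ and we use $\gamma=1$ instead. In either case $t(G)\ge\frac23B_n(u)\,\epsilon(G)$.

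It remains to check that $\frac23B_n(u)>\lambda_n(d)$. We have
$$\frac{\lambda_n(d)}{B_n(d)}<\frac1n+\frac1d,\qquad \frac{B_n(u)}{B_n(d)}\ge\Big(\frac ud\Big)^{n-1}\ge1-\frac{(n-1)(3k+n+1)}{d}.$$
The required inequality follows from
$$\frac{\frac23(n-1)(3k+n+1)+1}{d}\le\frac{2(n-1)(k+n)}{d}\le\frac{n-1}{3n}\le\frac23-\frac1n .$$
So $t(G)>\Lambda\,\epsilon(G)$, a contradiction. ∎

**Proof of Theorem D.** For (1), take $H_j=H$, $L=dH$ and $k=j_0+n$.

For (2), choose $A_0$ such that $A_0+N$ is very ample and has no higher cohomology for every nef divisor $N$. Such an $A_0$ exists by Fujita's vanishing theorem [Fu] and Castelnuovo–Mumford regularity. In characteristic zero one may take $A_0=K_X+(n+2)H_0$ with $H_0$ very ample.

Choose ample divisors $P_1,\dots,P_s$ that generate the group of divisors modulo numerical equivalence. Put
$$k=n+2,\qquad d=12n(n+1),\qquad A=(d-1)\Big(A_0+d\sum_lP_l\Big).$$
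Let $\Pi=\sum_l[-1,1]P_l$. Suppose $L-A$ is nef, and put $\bar L=L/(d-1)$. Then $\bar L$ is ample, and every class in $\bar L-A_0+d\,\Pi$ is nef.

Write $\bar L$ numerically as a rational combination of the $P_l$, and round the coefficients up and down. This expresses $\bar L$ as a convex combination of integral classes in $\bar L+\Pi$. Let $H_j\equiv\bar L+\pi_j$, for $1\le j\le n-1$, be any of these classes, with repetitions allowed. Then:

- $H_j-A_0$ is nef, so $H_j$ is very ample;
- $dH_j-L\equiv\bar L+d\pi_j$ is nef, so $\deg L\le dD_j$;
- $L_{\mathbf i}-A_0\equiv(d-1-|\mathbf i|)\bar L-A_0-\sum i_j\pi_j$ is nef for $|\mathbf i|\le d-2=d-k+n$.

By Theorem 6.1, $M_L$ is stable with respect to every such product $H_1\cdots H_{n-1}$. The class $\bar L^{n-1}$ is a convex combination of these products, and the stability inequalities are linear in the curve class. So $M_L$ is $L$-stable. ∎

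## 7. Proof of Proposition C

Let $r\ge3$ be a power of $p$, and let $C$ be the Hermitian curve
$$x_0^{r+1}+x_1^{r+1}+x_2^{r+1}=0,$$
of genus $g=r(r-1)/2$. It has $r^3+1$ points over $\mathbb F_{r^2}$, which attains the Weil bound. So all its Frobenius eigenvalues over that field equal $-r$. For $q=r^{2j}$ with $j$ odd, it follows that
$$\#C(\mathbb F_q)=q+1+2g\sqrt q .$$

Let $\pi:C\to C$ raise the coordinates to the $q$-th power. In this section degrees are not normalized. Let $L$ be very ample and nonspecial, of degree $N+g$. Consider the composite
$$\pi^*M_L\subset H^0(L)\otimes\mathcal O_C\to L .$$
At a point $x$ it is the map $H^0(L(-\pi(x)))\to L|_x$, which vanishes exactly when $\pi(x)=x$. So $\pi^*M_L$ has a line bundle quotient of degree at most $N+g-\#C(\mathbb F_q)$.

The slope of $\pi^*M_L$ is $-q-qg/N$. With $\zeta=N/\sqrt q$, the quotient has strictly smaller slope provided
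$$\zeta+\frac g\zeta+\frac{g-1}{\sqrt q}<2g. \tag{7.1}$$
For large $N$, choose an odd $j$ such that $\sqrt g/r\le\zeta\le r\sqrt g$. Then
$$\zeta+g/\zeta\le(r+1/r)\sqrt g<2g,$$
because $(r+1/r)^2<2r(r-1)$ for $r\ge3$. Since $q\to\infty$ as $N\to\infty$, inequality (7.1) holds for all large $N$. Thus $M_L$ is not strongly semistable. ∎
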